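\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ed{\mathrm{d}}
\def\W{\wedge}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\I{\mathcal I}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\p{\mathfrak p}
\def\gr{\operatorname{gr}}
\def\spn{\operatorname{span}}
\def\alg{{\rm alg}}

\title[Generality of rank 2 B\"acklund transformations]{The generality of rank 2 B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the local generality of the generic type, called Type $\mathscr A_1$, of rank~2 B\"acklund transformations relating two hyperbolic Monge-Amp\`ere systems. Those that do not come from a $1$-parameter family of rank~1 transformations depend on exactly 2 functions of 4 variables. Those in the subclass $C_2D_4K\ne0$, where Hu proved a finiteness theorem under four additional equations, depend on exactly 4 functions of 3 variables. In every rank, we bound the number of variables by the number of first integrals of three canonical distributions. When there are no such integrals, only finitely many constants occur.
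\end{abstract}

\maketitle

\section{Introduction}

B\"acklund transformations first appeared in the nineteenth century, as a way to build new surfaces of constant negative curvature from a known one by integrating ordinary differential equations. Many further examples have been found since. Much less is known about how many there are, even when both equations being related are of hyperbolic Monge-Amp\`ere type.

The question becomes precise once a B\"acklund transformation is viewed as a double fibration of exterior differential systems, whose fiber dimension is called its \emph{rank}. In this setting Clelland \cite{C02} classified the homogeneous transformations of rank 1. Clelland and Ivey \cite{CI09} related transformations to the wave equation to Darboux integrability, and Anderson and Fels \cite{AF15} constructed transformations by symmetry reduction. Hu \cite{Hu1} proved that a generic rank 1 transformation is determined by at most 6 functions of 3 variables.

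The closest work to ours is \cite{Hu2}, which treats rank 2. There Hu singles out a generic type, $\mathscr A_1$, and attaches 31 relative invariants to it. When three of them, $C_2,D_4$ and $K$, are nonzero, there is a canonical coframing. His main result \cite[Theorem 4.7]{Hu2} says that if four others, $S_1,\dots,S_4$, also vanish, then the transformations depend on finitely many constants. He leaves open the generality of Type $\mathscr A_1$ and of its subclass $C_2D_4K\neq0$, for which the structure equations were too large to handle by machine.

In this article we remove the constraint $S_i=0$ and answer both questions (Theorem \ref{main}).
\begin{itemize}
\item Type $\mathscr A_1$ transformations, excluding as in \cite{Hu2} those that are $1$-parameter families of rank 1 transformations, depend on exactly \emph{2 functions of 4 variables}.
\item Those with $C_2D_4K\ne0$ depend on exactly \emph{4 functions of 3 variables}.
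\item If moreover the fibers of the two fibrations span an integrable distribution, as they do when $S_i=0$, the answer is exactly \emph{1 function of 3 variables}.
\end{itemize}
Each bound is attained by an explicit family. As is usual, generality refers to the leading term in the count of local invariants (Definition \ref{gendef}). We do not compute the lower-order terms or classify the transformations.

The upper bounds rest on a result valid in every rank and without genericity assumptions (Theorem \ref{anyrank}). Arbitrary functions of $d$ variables can occur only if one of three canonical distributions has $d$ independent first integrals. Without first integrals, a family of B\"acklund transformations depends on finitely many constants.

Instead of prolonging structure equations, we study the characteristic variety of the linearized problem modulo diffeomorphisms. The tools are known ones. We count invariants as in \cite{KL16,Kr18}, linearize by K\"ahler differentials following Johnson \cite{Jo69}, and use the integrability of characteristics \cite{GQS70,Ga81}. That bracket generation tends to force finite type is familiar from Tanaka theory (see \cite{DR10}). Our examples are in the spirit of the quotient constructions of \cite{AF15}. No machine computation is needed.

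\section{B\"acklund Transformations}

A \emph{hyperbolic Monge-Amp\`ere system} $(M,\I)$ is an exterior differential system on a 5-manifold that locally has the form $\I=\<\theta,\eta^1\W\eta^2,\eta^3\W\eta^4\>_\alg$, where $(\theta,\eta^i)$ is a coframing and $\theta$ is a contact form.

\begin{Def}
A \emph{rank $r$ B\"acklund transformation} relating two such systems $(M,\I)$ and $(\bar M,\bar\I)$ is an exterior differential system $(N,\B)$ of dimension $n=5+r$ with submersions $\pi:N\to M$ and $\bar\pi:N\to\bar M$. We require that $\B$ be locally generated, algebraically, by $\pi^*\I$ and $r$ one-forms that are independent on the fibers of $\pi$, and likewise for $\bar\pi$.
\end{Def}

Everything below is local, and pullback symbols are omitted.

\subsection{Four distributions}

The 1-forms of $\B$ annihilate a rank 4 distribution $H$. The 2-forms of $\B$ split it into two characteristic planes, $H=H_1\oplus H_2$, whose order we fix. Put
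\[
V=\ker\pi_*,\qquad \bar V=\ker\bar\pi_*,\qquad W=V+\bar V .
\]
Up to contact equivalence, the transformation is determined by the quadruple $(H_1,H_2,V,\bar V)$. The sums $H\oplus V=\ker\theta$ and $H\oplus\bar V=\ker\bar\theta$ are direct. Neither contains $[H_1,H_1]$ or $[H_2,H_2]$, by the contact condition. Furthermore,
\begin{equation}\label{pairs}
[E,F]\subset E+F
\end{equation}
whenever $(E,F)$ is one of
\[
(H_1,H_2),\quad (H_i,V),\quad (H_i,\bar V),\quad (V,V),\quad(\bar V,\bar V).
\]
For the first pair, this holds because the 2-forms of $\B$ vanish on $H_1\times H_2$. For $(H_i,V)$, it holds because $H_i+V$ is the preimage of a characteristic distribution on $M$, and similarly for $(H_i,\bar V)$. For the last two pairs it is integrability.

\subsection{Type $\mathscr A$}

Let $r=2$. The transformation has \emph{Type $\mathscr A$} if $\ed\theta$ and $\ed\bar\theta$ are linearly independent on $H$. By \cite[Section 3 and Lemma 4.2]{Hu2}, there is then a coframing $(\omega^0,\bar\omega^0,\gamma,\omega^1,\dots,\omega^4)$, with $\omega^0,\bar\omega^0$ multiples of $\theta,\bar\theta$, such that
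\begin{equation}\label{streq}
\begin{alignedat}{2}
\ed\omega^0&\equiv A\,\omega^1\W\omega^2+\omega^3\W\omega^4+(B_3\omega^3+B_4\omega^4)\W\gamma&&\mod\omega^0,\\
\ed\bar\omega^0&\equiv \omega^1\W\omega^2+\epsilon A\,\omega^3\W\omega^4+(B_1\omega^1+B_2\omega^2)\W\gamma&&\mod\bar\omega^0,\\
\ed\gamma&\equiv C_0\,\omega^0\W\bar\omega^0+C_i\,\omega^i\W\omega^0+D_i\,\omega^i\W\bar\omega^0&&\mod\gamma .
\end{alignedat}
\end{equation}
Here $\epsilon=\pm1$, $A>0$ and $A^2\ne\epsilon$. In the dual frame, $H_1=\spn(e_1,e_2)$, $H_2=\spn(e_3,e_4)$, and
\begin{equation}\label{VV}
V=\spn(\bar e_0,\ e_\gamma+B_4e_3-B_3e_4),\quad
\bar V=\spn(e_0,\ e_\gamma+B_2e_1-B_1e_2).
\end{equation}
The transformation comes from a $1$-parameter family of rank 1 transformations if and only if $\gamma\W\ed\gamma=0$ \cite[Lemma 4.4]{Hu2}.

\emph{Type $\mathscr A_1$} is the case in which $(B_1,B_2)$ and $(B_3,B_4)$ are both nonzero. Both are then normalized to $(1,0)$, and $C_2$, $D_4$ and
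\[
K=\tfrac12\big(\ed\omega^0(e_\gamma,e_0)-\ed\bar\omega^0(e_\gamma,\bar e_0)\big)
\]
are the relative invariants of \cite[Section 4.1]{Hu2}.

\begin{lemma}\label{gam}
For Type $\mathscr A$, let $R_i$ be the bracket of a basis of $H_i$.
\begin{enumerate}[\rm(i)]
\item We have $\ker\gamma=H\oplus\spn(R_1,R_2)$, and $\ed\gamma$ vanishes on $H\times H$, on $R_1\times H_2$ and on $R_2\times H_1$.
\item If $\ed\gamma(R_i,H_i)=0$ for both $i$, then $\gamma\W\ed\gamma=0$.
\item We have $\gamma\W(\ed\gamma)^2\ne0$ if and only if $\ed\gamma(R_i,H_i)\neq0$ for both $i$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Equations \eqref{streq} and $A^2\ne\epsilon$ give the description of $\ker\gamma$ and show that $\ed\gamma|_H=0$. By the Jacobi identity and \eqref{pairs}, $[R_1,H_2]$ and $[R_2,H_1]$ lie in $H+[H,H]=\ker\gamma$. This proves (i), and (iii) follows by linear algebra. In (ii), brackets with $H$ preserve $\ker\gamma$, hence so do brackets with $[H,H]$. \qed

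\begin{lemma}\label{recog}
A Type $\mathscr A$ transformation has Type $\mathscr A_1$ if and only if $W\cap H$ contains a vector $w_1+w_2$ with $0\ne w_i\in H_i$. In that case the following hold.
\begin{enumerate}[\rm(i)]
\item Any three of $H_1,H_2,V,\bar V$ are linearly independent.
\item $C_2\neq0$ (respectively, $D_4\ne0$) if and only if $w_1$ (respectively, $w_2$) is not a Cauchy characteristic of $\ker\gamma$. In particular, $C_2D_4\ne0$ implies $\gamma\W(\ed\gamma)^2\ne0$.
\item Let $\theta,\bar\theta$ be arbitrarily scaled, and put $\nu=(\ed\bar\theta|_H)^2/(\ed\theta|_H)^2$. Let $e$ span $(V+H_2)\cap(\bar V+H_1)$. Let $e_0\in\bar V\cap\ker\gamma$ and $\bar e_0\in V\cap\ker\gamma$ satisfy $\theta(e_0)=\bar\theta(\bar e_0)=1$. Then $K\ne0$ if and only if
\begin{equation}\label{kappa}
\kappa:=\ed\theta(e,e_0)-\ed\bar\theta(e,\bar e_0)+\tfrac12\,e(\log|\nu|)\ne0 .
\end{equation}
\end{enumerate}
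\end{lemma}

\emph{Proof.} By \eqref{VV}, $W\cap H$ is spanned by $B_1e_2-B_2e_1+B_4e_3-B_3e_4$, which is $e_2-e_4$ after normalization. The first claim and (i) follow.

Modulo $\gamma$, we have $\ed\gamma(e_2,\cdot)\equiv C_2\omega^0+D_2\bar\omega^0$. This form vanishes on $R_2$ by Lemma \ref{gam}, so $C_2+\epsilon AD_2=0$. Similarly $AC_4+D_4=0$. Together with Lemma \ref{gam}, this gives (ii).

Finally, $\kappa$ is linear in $e$ and is unchanged when $\theta$ or $\bar\theta$ is rescaled. For $(\theta,\bar\theta,e)=(\omega^0,\bar\omega^0,e_\gamma)$ we have $\nu=\epsilon$ and $\kappa=2K$. \qed

\section{Generality and Linearization}

\subsection{Families}

By a \emph{class} we mean a collection of local B\"acklund transformations of a given rank that is closed under equivalence and under restriction to open sets. In generic local coordinates, the four distributions are graphs, described by functions $u^1,\dots,u^q$. Consider the differential polynomials in $u$, with real coefficients, that vanish for every member in every such coordinate system. They form a radical differential ideal $\mathfrak P$.

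We call the class a \emph{family} if $\mathfrak P$ is prime. By the Ritt--Raudenbush theorem \cite{Ko73}, every class splits into finitely many families, provided its members are restricted to suitable open sets with dense union.

The $k$-jets of the members of a family are Zariski dense in an irreducible variety, on which the origin-preserving coordinate changes act. Let $h(k)$ be the codimension of a generic orbit. It is the number of independent differential invariants of order at most $k$ (cf. \cite{KL16,Kr18}).

\begin{Def}\label{gendef}
A family \emph{depends on $s$ functions of $d$ variables} if
\[
h(k)=s\,k^d/d!+O(k^{d-1}),
\]
and \emph{on finitely many constants} if $h$ is bounded. A class depends on \emph{exactly} $s$ functions of $d$ variables if every family in it satisfies $h(k)\le s\,k^d/d!+O(k^{d-1})$ and some family in it depends on $s$ functions of $d$ variables.
\end{Def}

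For an involutive system of structure equations, $s$ is the last nonzero Cartan character $s_d$.

\subsection{The module of invariants}

Fix a family, and let $\F$ be the fraction field of $\R\{u\}/\mathfrak P$, with derivations $\partial_1,\dots,\partial_n$. We regard the four distributions as subspaces of the space $T=\bigoplus\F\partial_i$ of vector fields. Identities that hold for all members hold over $\F$. A determinant that is nonzero somewhere on some member is nonzero in $\F$.

Let $\D=\F[\partial_1,\dots,\partial_n]$ be the ring of differential operators, filtered by order. Let $\delta:\F\to\Omega$ be the K\"ahler differential over $\R$. Then $\Omega$ is a $\D$-module in which $\delta$ commutes with each $\partial_i$ \cite{Jo69}. The subspace $\Omega_k=\sum_\alpha\D_k\,\delta u^\alpha$ is the generic cotangent space of the variety of $k$-jets, with scalars extended to $\F$.

The family is invariant under the flow of any vector field $v$. Evaluating $m\in\Omega$ on the resulting variation of $u$ therefore gives a linear differential operator $g(m)$ acting on $v$. This defines a $\D$-linear map $g:\Omega\to\D^n$. Put
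\[
\N=\ker g .
\]
An element $m\in\Omega_k$ annihilates the tangent space of the generic orbit exactly when $g(m)$ has order zero. Hence
\begin{equation}\label{hN}
0\le h(k)-\dim_\F(\N\cap\Omega_k)\le n .
\end{equation}

Let $E$ be one of the four distributions and $a\in E$. Applying $\delta$ to the components of $a$ and reducing modulo $E$ gives $\delta_Ea\in\Omega\otimes T/E$, which is $\F$-linear in $a$. The components of all the $\delta_Ea$ span $\Omega_0$. We write $\delta_i$ for $\delta_{H_i}$. If the 1-form $\lambda$ annihilates $E$, then, with one choice of sign for $g$,
\begin{equation}\label{G}
g\big(\lambda(\delta_Ea)\big)(v)=\lambda([v,a])=-a(\lambda(v))-\ed\lambda(v,a).
\end{equation}

Now suppose that $(E,F)$ satisfies \eqref{pairs}. For $a\in E$ and $b\in F$, write $[a,b]=a'+b'$ with $a'\in E$ and $b'\in F$. Apply $\delta$, and then a 1-form $\lambda$ that annihilates $E+F$. The result is
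\begin{equation}\label{L}
\begin{split}
a\big(\lambda(\delta_Fb)\big)-b\big(\lambda(\delta_Ea)\big)
={}&\ed\lambda(\delta_Ea,b)+\ed\lambda(a,\delta_Fb)\\
&+\lambda(\delta_Ea')+\lambda(\delta_Fb').
\end{split}
\end{equation}
The right-hand side is well defined, since $\ed\lambda(E,F)=0$, and it lies in $\Omega_0$. Let $\xi(a)$ denote the symbol of $a$ in the polynomial ring $S=\gr\D=\operatorname{Sym}T$. Then, in $\gr\Omega$,
\begin{equation}\label{S}
\xi(a)\,\delta_Fb\equiv\xi(b)\,\delta_Ea\mod E+F .
\end{equation}

\subsection{Multiplicities and gauges}

We use two facts about a finitely generated $\D$-module $\M$ with a good filtration (see \cite[Appendix D]{HTT}).

First, the support of the $S$-module $\gr\M$ does not depend on the filtration. Neither does the length $\ell_\p(\M)$ of the localization $(\gr\M)_\p$ at a minimal prime $\p$ of the support. We put $\ell_\p(\M)=0$ for $\p$ outside the support. The dimension $d$ of the support is called the \emph{dimension} of $\M$, and
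\begin{equation}\label{hilb}
\dim_\F\M_k=\Big(\sum_{\dim S/\p=d}\ell_\p(\M)\deg\p\Big)\frac{k^d}{d!}+O(k^{d-1}).
\end{equation}

Second, by Gabber's theorem \cite{Ga81}, the radical of the annihilator of $\gr\M$ is closed under the Poisson bracket. This bracket satisfies $\{\xi(a),\xi(b)\}=\xi([a,b])$.

For a subspace $E\subset T$, let $E^\infty$ be the smallest subspace that contains $E$ and is closed under brackets. Put $\iota(E)=n-\dim E^\infty$. This is the number of independent first integrals of $E$ on a generic member. Let $\p_E\subset S$ be the ideal generated by $\xi(E^\infty)$. It is a prime of degree 1, and $\dim S/\p_E=\iota(E)$.

\begin{lemma}\label{poisson}
\begin{enumerate}[\rm(i)]
\item If a minimal prime $\p$ of the support of $\gr\M$ contains $\xi(E)$, then $\p\supset\p_E$.
\item If $\p$ is any prime and $\xi(E)$ annihilates $(\gr\M)_\p$, then so does $\p_E$.
\end{enumerate}
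\end{lemma}

\emph{Proof.} The annihilator of $\gr\M$ is itself closed under the Poisson bracket. Indeed, suppose that operators of orders $i$ and $j$ raise the filtration by at most $i-1$ and $j-1$. Then their commutator has order at most $i+j-1$ and raises the filtration by at most $i+j-2$.

Let $J$ be the radical of the annihilator in case (i), and the annihilator in case (ii). Put $J'=\{a\in S: sa\in J\text{ for some }s\notin\p\}$. The identity
\[
\{sa,sb\}=s^2\{a,b\}+sa\{s,b\}+sb\{a,s\}
\]
shows that $J'$ is closed under the bracket. In case (i), $J'=\p$. In case (ii), $J'$ is the annihilator of $(\gr\M)_\p$ in $S$. \qed

\medskip
A \emph{gauge} is a list $m_1,\dots,m_n\in\Omega$ such that $g(m_1),\dots,g(m_n)$ are linearly independent over $\D$. For this it suffices that their matrix of leading symbols has nonzero determinant. Weights may be assigned to the components of $v$ when taking leading symbols.

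\begin{lemma}\label{gauge}
Given a gauge, put $\M=\Omega/\sum\D m_i$ and give it any good filtration. If $(\gr\M)_\p$ has finite length $\ell$, then $\ell_\p(\N)\le\ell$.
\end{lemma}

\emph{Proof.} The map $g$ is injective on $\sum\D m_i$, so $\N$ embeds in $\M$. With the induced filtration, $\gr\N$ embeds in $\gr\M$. \qed

\section{First Integrals and Rigidity}

In this section the rank is arbitrary. Unless stated otherwise, $\M$ carries the filtration induced by $\Omega_k$. We say that $\delta_E$ \emph{takes values in} $F$ if it vanishes modulo $E+F$.

\begin{lemma}\label{four}
Let $\p$ be a prime of $S$ that contains neither $\xi(H_1)$ nor $\xi(H_2)$. Then there is a gauge for which $\xi(W)$ annihilates $(\gr\M)_\p$.
\end{lemma}

\emph{Proof.} Choose $x\in H_1$ and $y\in H_2$ with $\xi(x),\xi(y)\notin\p$, and fix a projection of $T/H_2$ onto $H_1$. Take the $n-2$ components of $\delta_1x$ and the two components of the projection of $\delta_2y$. By \eqref{G}, their symbol determinant is a nonzero multiple of $\xi(x)^{n-2}\xi(y)^2$, so they form a gauge.

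We now work in $(\gr\M)_\p$, where $\xi(x)$ and $\xi(y)$ are invertible and $\delta_1x=0$. Equation \eqref{S} for $(H_1,H_2)$, with $a=x$, shows that $\delta_2$ takes values in $H_1$. Hence $\delta_2y=0$. The same equation with $b=y$ shows that $\delta_1$ takes values in $H_2$.

Next use \eqref{S} for $(H_1,V)$ with $a=x$, and for $(H_2,V)$ with $a=y$. It shows that $\delta_V$ takes values both in $H_1$ and in $H_2$. Since $H_1\oplus H_2\oplus V$ is direct, $\delta_V=0$. Likewise $\delta_{\bar V}=0$.

For $b\in V$, equation \eqref{S} now says that $\xi(b)\delta_1$ takes values in $V$. It also takes values in $H_2$, so it vanishes. The same applies to $\delta_2$, and to $b\in\bar V$. Thus $\xi(W)$ kills every generator. \qed

\begin{theorem}\label{anyrank}
Consider any family of B\"acklund transformations, of any rank, relating hyperbolic Monge-Amp\`ere systems. Every minimal prime of the support of $\gr\N$ contains one of $\p_{H_1}$, $\p_{H_2}$, $\p_W$. Consequently,
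\[
h(k)=O(k^d),\qquad d=\max\{\iota(H_1),\iota(H_2),\iota(W)\}.
\]
In particular, if $H_1$, $H_2$ and $W$ are each bracket-generating at one point of one member, then the family depends on finitely many constants.
\end{theorem}

\emph{Proof.} Suppose that a prime $\p$ contains none of $\xi(H_1),\xi(H_2),\xi(W)$. In the gauge of Lemma \ref{four}, an invertible element annihilates $(\gr\M)_\p$. By Lemma \ref{gauge}, $\p$ is not in the support of $\gr\N$. Now apply Lemma \ref{poisson}(i), \eqref{hN} and \eqref{hilb}. \qed

\begin{remark}
The last hypothesis holds for the classical transformation of pseudospherical surfaces. There $N$ is the group of Euclidean motions and $H_1,H_2,W$ are left-invariant planes. Each contains two elements with independent rotational parts and an element of nonzero pitch, so it lies in no proper subalgebra.
\end{remark}

\section{Type $\mathscr A_1$}

\begin{theorem}\label{main}
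Consider the Type $\mathscr A_1$ rank $2$ B\"acklund transformations relating two hyperbolic Monge-Amp\`ere systems.
\begin{enumerate}[\rm(a)]
\item Those with $\gamma\W\ed\gamma\ne0$ depend on exactly $2$ functions of $4$ variables.
\item Those with $\gamma\W(\ed\gamma)^2\ne0$ depend on exactly $4$ functions of $3$ variables.
\item Those with $\gamma\W(\ed\gamma)^2\ne0$ and $W$ integrable depend on exactly $1$ function of $3$ variables.
\end{enumerate}
Statements {\rm(b)} and {\rm(c)} remain true when $\gamma\W(\ed\gamma)^2\ne0$ is replaced by the stronger condition $C_2D_4K\ne0$.
\end{theorem}

\begin{remark}
The transformations of \cite[Theorem 4.7]{Hu2} belong to case (c). Indeed, $W$ is the kernel of $\omega^1$, $\omega^3$ and $\omega^2+\omega^4+\gamma$, and the structure equations recorded in \cite[Section 4.2]{Hu2} show that this Pfaffian system is Frobenius.
\end{remark}

\subsection{Upper bounds}

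Fix a Type $\mathscr A_1$ family. We estimate the multiplicities of the three primes in Theorem \ref{anyrank}.

\begin{lemma}\label{multH}
If $\iota(H_i)\ge3$ and $\p=\p_{H_i}$, then $\ell_\p(\N)\le2$. If in addition $W$ is integrable, then $\ell_\p(\N)=0$.
\end{lemma}

\emph{Proof.} We may take $i=1$. None of $H_2,V,\bar V$ lies in $H_1^\infty$. Otherwise $H_1^\infty$, of dimension at most 4, would equal $H_1+H_2$, $H_1+V$ or $H_1+\bar V$, and none of these contains $R_1$. So we can choose $y\in H_2$, $z\in V$ and $\bar z\in\bar V$ whose symbols are not in $\p$.

Fix a projection of $T/V$ onto $H_2$. As in Lemma \ref{four}, the components of $\delta_2y$ and of the projection of $\delta_Vz$ form a gauge. We apply \eqref{S} in $(\gr\M)_\p$ to the following pairs in turn.
\begin{enumerate}[\it Step 1.]
\item The pairs $(H_2,V)$ and $(H_2,\bar V)$, with $a=y$, show that $\delta_V$ and $\delta_{\bar V}$ take values in $H_2$. Hence $\delta_Vz=0$.
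\item The pair $(V,V)$ gives $\delta_V=0$. The pair $(\bar V,\bar V)$ gives $\delta_{\bar V}b=\xi(b)\zeta$ for all $b\in\bar V$, where $\zeta\in(\gr\M)_\p\otimes H_2$.
\item The pairs $(H_2,V)$ and $(H_2,\bar V)$, with $b=z$ and $b=\bar z$, show that $\delta_2$ takes values both in $V$ and in $\bar V$. By Lemma \ref{recog}(i), $\delta_2=0$.
\item The pairs $(H_1,H_2)$ and $(H_1,V)$, with $b=y$ and $b=z$, show that $\delta_1$ takes values both in $H_2$ and in $V$. Hence $\delta_1=0$.
\item The pair $(H_1,\bar V)$, with $b=\bar z$, gives $\xi(a)\zeta=0$ for all $a\in H_1$.
\end{enumerate}
Thus $(\gr\M)_\p$ is generated by the two components of $\zeta$ and is annihilated by $\xi(H_1)$. By Lemma \ref{poisson}(ii) it is annihilated by $\p$, so its length is at most 2.

If $W$ is integrable, then \eqref{S} also holds for $(V,\bar V)$. It gives $\xi(z)\xi(\bar z)\zeta\equiv0$ modulo $W$. Since $H_2\cap W=0$, we get $\zeta=0$. Lemma \ref{gauge} completes the proof. \qed

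\begin{lemma}\label{multW}
If $W$ is integrable, $\gamma\W(\ed\gamma)^2\ne0$ and $\p=\p_W$, then $\ell_\p(\N)\le1$.
\end{lemma}

\emph{Proof.} By Lemma \ref{gam}, there are bases $x_1,x_2$ of $H_1$ and $y_1,y_2$ of $H_2$ such that, with $R_1=[x_1,x_2]$ and $R_2=[y_1,y_2]$,
\begin{gather*}
\ed\gamma(R_1,x_1)=\ed\gamma(R_2,y_1)=0,\\
c_1:=\ed\gamma(R_1,x_2)\ne0,\qquad c_2:=\ed\gamma(R_2,y_2)\ne0 .
\end{gather*}
Since $H_i\cap W=0$, neither $\xi(x_1)$ nor $\xi(y_1)$ is in $\p$.

Complete $x_i,y_i,R_i$ to a basis of $T$ by a vector $Z$ with $\gamma(Z)=1$. Let $\beta^1,\beta^2,\gamma$ be the elements of the dual basis that correspond to $R_1,R_2,Z$. Then $\ed\beta^i|_H$ is nondegenerate on $H_i$, and its kernel is the other characteristic plane.

For $a\in H_i$, write $\delta a$ for $\delta_ia$, and $(\delta a)^H$ for its component in the other characteristic plane. We filter $\Omega$ and its quotients in a new way, by assigning degrees to the generators:
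\[
\deg\gamma(\delta a)=-2,\qquad \deg\beta^j(\delta a)=-1,\qquad
\deg(\delta a)^H=\deg\delta_V=\deg\delta_{\bar V}=0 .
\]
This is again a good filtration.

We claim that
\[
\gamma(\delta x_1),\ \gamma(\delta x_2),\ \gamma(\delta y_2),\ 
\beta^1(\delta x_1),\ \beta^1(\delta x_2),\ \beta^2(\delta y_1),\ \beta^2(\delta y_2)
\]
is a gauge. Give $\gamma(v)$, $\beta^j(v)$ and the $H$-component $v^H$ the weights $-3$, $-2$ and $-1$. By \eqref{G} and Lemma \ref{gam}(i), the leading symbols are, up to sign,
\begin{gather*}
\xi(x_1)\gamma(v),\qquad \xi(x_2)\gamma(v)+c_1\beta^1(v),\qquad \xi(y_2)\gamma(v)+c_2\beta^2(v),\\
\xi(x_i)\beta^1(v)+\ed\beta^1(v^H,x_i),\qquad \xi(y_i)\beta^2(v)+\ed\beta^2(v^H,y_i)\qquad(i=1,2).
\end{gather*}
This system is block triangular with determinant $\pm c_1c_2\xi(x_1)$, which proves the claim.

We now work in $(\gr\M)_\p$. Let $a\in H_1$ and $b\in H_2$. For $\lambda=\gamma$, equation \eqref{L} has no terms of degree 0, because $\ed\gamma|_H=0$. Its part of degree $-1$ is
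\[
\xi(a)\gamma(\delta b)-\xi(b)\gamma(\delta a)=\ed\gamma(R_2,b)\,\beta^2(\delta a)-\ed\gamma(R_1,a)\,\beta^1(\delta b).
\]
Taking $(a,b)=(x_1,y_1)$ gives $\gamma(\delta y_1)=0$, so the left-hand side always vanishes. The other three choices give
\[
\beta^2(\delta x_1)=0,\qquad\beta^1(\delta y_1)=0,\qquad c_2\,\beta^2(\delta x_2)=c_1\,\beta^1(\delta y_2).
\]
Hence every generator of negative degree is a multiple of $\varphi:=\beta^2(\delta x_2)$.

For $\lambda=\beta^2$ and $\lambda=\beta^1$, the degree 0 parts of \eqref{L} are
\begin{equation}\label{deg0}
\ed\beta^2\big((\delta a)^H,b\big)=-\xi(b)\beta^2(\delta a),\qquad
\ed\beta^1\big(a,(\delta b)^H\big)=\xi(a)\beta^1(\delta b).
\end{equation}
So $(\delta x_1)^H=(\delta y_1)^H=0$, and the components of $(\delta x_2)^H$ and $(\delta y_2)^H$ are multiples of $\varphi$.

Finally, for $a\in H_i$ and $b\in V$, the degree 1 part of \eqref{L} is
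\[
\xi(a)\,\delta_Vb\equiv\xi(b)\,(\delta a)^H\mod H_i+V .
\]
Taking $a=x_1$ and $a=y_1$ shows that $\delta_V$ takes values both in $H_1$ and in $H_2$, so $\delta_V=0$. Taking $a=x_2$ then gives $\xi(b)(\delta x_2)^H=0$. By \eqref{deg0} for $(x_2,y_1)$, this implies $\xi(b)\varphi=0$. The same holds for $\bar V$.

Thus $(\gr\M)_\p$ is generated by $\varphi$ and annihilated by $\xi(W)$, which generates $\p$. Its length is at most 1, and Lemma \ref{gauge} applies. \qed

\medskip
\emph{Proof of the upper bounds in Theorem \ref{main}.} We have $\iota(H_i)\le4$, since $R_i\in H_i^\infty$. We also have $\iota(W)\le3$, with equality only if $W$ is integrable. By \eqref{hN} and \eqref{hilb}, it suffices to add up the lengths at the components of top dimension.

In case (a), Lemma \ref{gam}(ii) gives $\ed\gamma(R_i,H_i)\ne0$ for some $i$. For that $i$, the space $H_i^\infty$ is not contained in $\ker\gamma$, so $\iota(H_i)\le3$. By Theorem \ref{anyrank}, the support of $\gr\N$ has dimension at most 4. Its only possible 4-dimensional component is given by $\p_{H_j}$ with $j\ne i$. There the length is at most 2, by Lemma \ref{multH}.

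In cases (b) and (c), Lemma \ref{gam}(iii) gives $\iota(H_i)\le3$ for both $i$. So the support has dimension at most 3, and its 3-dimensional components are among those given by $\p_{H_1},\p_{H_2},\p_W$. If $W$ is not integrable, the third does not occur, and the total length is at most $2+2$. If $W$ is integrable, the total is at most $0+0+1$, by Lemmas \ref{multH} and \ref{multW}. \qed

\subsection{Counting parameters}

For the lower bounds we will write down transformations containing arbitrary functions. We must check that few of these functions can be removed by diffeomorphisms.

Suppose that a transformation is given in coordinates $t^1,\dots,t^7$ by formulas that are rational in the $t^i$ and in the jets of functions $f_1,\dots,f_s$. We also allow one square root. Each $f_j$ is an arbitrary function of $d$ specified coordinates, subject only to open conditions. Consider the linear differential equations for a vector field $v$ and variations $\dot f_j$ which say that the flow of $v$, combined with these variations, leaves the four distributions unchanged. Let $\Q$ be the module defined by these equations.

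\begin{lemma}\label{lower}
These transformations form a family. If $\Q$ has dimension less than $d$, then the family depends on $s$ functions of $d$ variables.
\end{lemma}

\emph{Proof.} Regard the $t^i$ as differential indeterminates with respect to the $\partial_j$, so that they represent an arbitrary change of coordinates. Adjoin the $t$-derivatives of the $f_j$ and the square root, obtaining a differential field $\F'$. The ideal $\mathfrak P$ is the kernel of $\R\{u\}\to\F'$. So it is prime, and $\F\subset\F'$.

The module $\Omega'$ of K\"ahler differentials of $\F'$ is the direct sum of two submodules. One is free on the elements $v^i=\delta t^i$. The other, $\mathcal L$, is generated by the elements
\[
\dot f_j=\delta f_j-\sum_i\frac{\partial f_j}{\partial t^i}\,\delta t^i .
\]
The only relations in $\mathcal L$ say that $\dot f_j$ is killed by $\partial/\partial t^i$ when $f_j$ does not depend on $t^i$. Hence $\dim\mathcal L_k=s\binom{k+d}{d}$.

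The map $g$ extends to $\Omega'$, and the extension has kernel $\mathcal L$. Therefore $\F'\otimes\N=\mathcal L\cap(\F'\otimes\Omega)$. It follows that $\mathcal L/(\F'\otimes\N)$ embeds in $\Omega'/(\F'\otimes\Omega)$, which is $\Q$. So $\N$ and $\mathcal L$ have the same leading term in \eqref{hilb}. \qed

\medskip
We also need the symmetries of the \emph{wave system}
\[
\<\ed z-p\,\ed x-q\,\ed y,\ \ed x\W\ed p,\ \ed y\W\ed q\>_\alg .
\]
An infinitesimal symmetry is a contact vector field, and so is a linear differential expression in its generating function $\phi(x,y,z,p,q)$. This function satisfies
\[
(\partial_y+q\partial_z+t\partial_q)(\partial_x+p\partial_z+r\partial_p)\phi=0
\]
identically in $r$ and $t$. Separating coefficients and differentiating in $p$ and $q$ gives
\[
\phi_{pq}=\phi_{py}=\phi_{qx}=\phi_{xy}=0,\qquad \ed\phi_z=0 .
\]
Thus the symmetries of the wave system define a module of dimension 2.

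\subsection{Coordinate forms}

The next three propositions complete the proof of Theorem \ref{main}.

\begin{Prop}
Let $f_1,f_2$ be generic functions of $(y,q,\bar y,\bar q)$. The equations
\[
\bar x=z+f_1,\qquad \bar z=x+f_2,\qquad \bar p\,p=1
\]
define a Type $\mathscr A_1$ transformation between two copies of the wave system, with $\gamma\W\ed\gamma\neq0$. These transformations depend on $2$ functions of $4$ variables.
\end{Prop}

\emph{Proof.} Use $(x,y,z,p,q,\bar y,\bar q)$ as coordinates on $N$. Put $\tau_1=\ed f_1+q\,\ed y$ and $\tau_2=\ed f_2-\bar q\,\ed\bar y$. Then
\begin{equation}\label{exa}
\bar\theta=\tau_2-(\theta+\tau_1)/p,\qquad \ed\bar x=p\,\ed x+\theta+\tau_1 .
\end{equation}
Generically $\tau_1\W\tau_2$ is nonzero on the fibers of both projections. Then
\[
\ed\bar y\W\ed\bar q\equiv\rho\,\ed y\W\ed q\mod\tau_1,\tau_2,
\]
where $\rho\neq0$ depends nontrivially on the first derivatives of $f_1$ and $f_2$. The ideal
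\[
\B=\<\theta,\tau_1,\tau_2,\ed x\W\ed p,\ed y\W\ed q\>_\alg
\]
is differentially closed. By \eqref{exa}, it is generated by $\tau_1,\tau_2$ together with either wave system. So we have a rank 2 transformation.

On $H$,
\[
\ed\theta=\ed x\W\ed p+\ed y\W\ed q,\qquad \ed\bar\theta=-p^{-1}\ed x\W\ed p+\rho\,\ed y\W\ed q .
\]
Where $p\rho\ne-1$, the transformation has Type $\mathscr A$, with $\gamma=\rho\tau_1+\tau_2$. The only term of $\gamma\W\ed\gamma$ that involves second derivatives of the $f_i$ is $\tau_2\W\ed\rho\W\tau_1$, and it depends on them nontrivially. Hence $\gamma\W\ed\gamma\ne0$ generically.

Let $b\in V$ and $\bar b\in\bar V$. If $b+\bar b\in H_1$, then $\ed y(\bar b)=\ed q(\bar b)=0$, so $\bar b=0$. If $b+\bar b\in H_2$, then $\theta(\bar b)=\ed x(\bar b)=0$. In that case \eqref{exa} gives $\tau_1(\bar b)=\tau_2(\bar b)=0$, and again $\bar b=0$. In either case $b\in V\cap H=0$. So $W$ has rank 4 and meets $H_1$ and $H_2$ trivially. Since $W\cap H\ne0$ for dimension reasons, Lemma \ref{recog} shows that the type is $\mathscr A_1$.

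Suppose that $(v,\dot f_i)$ leaves the four distributions unchanged. The induced variations of $\pi$ and $\bar\pi$ are then infinitesimal symmetries of the two wave systems. They determine $v$, and they determine $\dot f_i$ through $f_1=\bar x-z$ and $f_2=\bar z-x$. Thus $\Q$ has dimension at most 2, and Lemma \ref{lower} applies. \qed

\begin{Prop}
On $\R^7$ with coordinates $(x,y,z,p,q,r,t)$, let
\[
\gamma=\ed z-p\,\ed x-q\,\ed y,\qquad\beta_1=\ed p-r\,\ed x,\qquad\beta_2=\ed q-t\,\ed y .
\]
Let $\lambda_1,\bar\lambda_1$ be generic functions of $(x,p,r)$, and let $\lambda_2,\bar\lambda_2$ be generic functions of $(y,q,t)$. Then $\B=\<\gamma,\beta_1,\beta_2,\ed x\W\ed r,\ed y\W\ed t\>_\alg$ is a Type $\mathscr A_1$ transformation with contact forms
\[
\theta=\gamma+\lambda_1\beta_1+\lambda_2\beta_2,\qquad
\bar\theta=\gamma+\bar\lambda_1\beta_1+\bar\lambda_2\beta_2,
\]
and $C_2D_4K\ne0$. These transformations depend on $4$ functions of $3$ variables.
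\end{Prop}

\emph{Proof.} We assume that $\lambda_i$, $\bar\lambda_i$, $\Delta_i=\bar\lambda_i-\lambda_i$ and $\lambda_1\bar\lambda_2-\lambda_2\bar\lambda_1$ are nonzero. Write $\theta=\ed z-\alpha_1-\alpha_2$, where $\alpha_1=p\,\ed x-\lambda_1\beta_1$ is a form in $(x,p,r)$ and $\alpha_2=q\,\ed y-\lambda_2\beta_2$ is a form in $(y,q,t)$.

Each $\ed\alpha_i$ is a nonvanishing closed 2-form in three variables. So locally $\alpha_i=P_i\,\ed X_i+\ed k_i$ for some functions $P_i,X_i,k_i$. The map
\[
\pi=(X_1,\ X_2,\ z-k_1-k_2,\ P_1,\ P_2)
\]
pulls the wave system back to $\<\theta,\ed\alpha_1,\ed\alpha_2\>_\alg$. Together with $\beta_1,\beta_2$, this ideal generates $\B$.

With $D_x=\partial_x+p\partial_z+r\partial_p$, we have
\[
-\ed\alpha_1=\big((1+D_x\lambda_1)\,\ed x+\partial_r\lambda_1\,\ed r\big)\W\beta_1+\lambda_1\,\ed x\W\ed r .
\]
Hence $V$ is spanned by
\[
v_1=\partial_p-\lambda_1\partial_z+\lambda_1^{-1}\big((\partial_r\lambda_1)D_x-(1+D_x\lambda_1)\partial_r\big)
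\]
and the analogous field $v_2$. The forms $\beta_1,\beta_2$ are independent on $V$. The same construction gives $\bar\pi,\bar v_1,\bar v_2$. Since $\ed\theta|_H=\lambda_1\ed x\W\ed r+\lambda_2\ed y\W\ed t$, and similarly for $\bar\theta$, we have a Type $\mathscr A$ transformation.

Put $\sigma_i=\log|\bar\lambda_i/\lambda_i|$ and $a_i=v_i-\bar v_i-\Delta_i\partial_z\in H_i$. Then $a_1/\Delta_1-a_2/\Delta_2$ lies in $W\cap H$, and
\[
\ed x(a_1)=-\partial_r\sigma_1,\qquad \ed y(a_2)=-\partial_t\sigma_2 .
\]
The Cauchy characteristics of $\ker\gamma$ are spanned by $\partial_r$ and $\partial_t$. By Lemma \ref{recog}, the type is $\mathscr A_1$ and $C_2D_4\neq0$ wherever $\partial_r\sigma_1\,\partial_t\sigma_2\neq0$.

In Lemma \ref{recog}(iii) we may take
\[
e=\frac{v_1}{\Delta_1}-\frac{\bar v_2}{\Delta_2}-\partial_z
=\frac{v_1}{\Delta_1}-\frac{v_2-a_2}{\Delta_2}
=\frac{\bar v_1+a_1}{\Delta_1}-\frac{\bar v_2}{\Delta_2}.
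\]
The first expression shows that $\ed\theta(e,\bar V)=0$ and $\ed\bar\theta(e,V)=0$. Since $\log|\nu|=\sigma_1+\sigma_2$, we obtain
\[
2\kappa=v_1(\sigma_1)/\Delta_1-\bar v_2(\sigma_2)/\Delta_2 .
\]
The derivative $\partial_p\sigma_1$ occurs here with coefficient $1/\Delta_1$. It can be prescribed independently of the derivatives along $D_x$ and $\partial_r$. Thus $K\ne0$ generically.

The planes $H_1,H_2$ do not depend on the four functions. So the field $v$ in $\Q$ preserves them, and hence is the prolongation of a symmetry of the wave system. The form $\theta$ is determined by $\ker\theta=H+V$ and $\theta(\partial_z)=1$, and likewise $\bar\theta$. So $v$ determines the variations of $\lambda_i$ and $\bar\lambda_i$. Thus $\Q$ has dimension at most 2, and Lemma \ref{lower} applies. \qed

\begin{Prop}
Use coordinates $(y,p,\bar p,a,\bar a,z,\bar z)$ with $p\bar pa\bar a\ne0$. Let $G(y,p,\bar p)$ be a generic function with $G_pG_{\bar p}<0$. The forms
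\begin{gather*}
\theta=\ed z-p(\ed a+aG\,\ed y),\qquad\bar\theta=\ed\bar z-\bar p(\ed\bar a+\bar aG\,\ed y),\\
\gamma=\frac{\ed z}{a}+\frac{\ed\bar z}{\bar a}+\ed y
\end{gather*}
generate a Type $\mathscr A_1$ transformation with $\pi=(y,p,\bar p,a,z)$ and $\bar\pi=(y,p,\bar p,\bar a,\bar z)$. Here $W$ is integrable and $C_2D_4K\ne0$. These transformations depend on $1$ function of $3$ variables.
\end{Prop}

\emph{Proof.} Put $\eta=\ed a/a+G\,\ed y$ and $\bar\eta=\ed\bar a/\bar a+G\,\ed y$. Modulo $\theta$ and $\bar\theta$,
\[
\gamma\equiv p\eta+\bar p\bar\eta+\ed y,\qquad \ed\gamma\equiv-G\,(p\eta+\bar p\bar\eta)\W\ed y .
\]
So $\ed\gamma\equiv0$ modulo $\theta,\bar\theta,\gamma$. The forms $\ed p,\ed\bar p,\eta,\bar\eta$ are a basis of $H^*$, and $\ed y=-p\eta-\bar p\bar\eta$ on $H$. Moreover,
\begin{align*}
\Theta&:=-\ed\theta/a=\ed p\W\eta+p\,(\ed G+G\eta)\W\ed y,\\
\bar\Theta&:=-\ed\bar\theta/\bar a=\ed\bar p\W\bar\eta+\bar p\,(\ed G+G\bar\eta)\W\ed y .
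\end{align*}
On $H$, the square of $\mu\Theta+\bar\mu\bar\Theta$ is a fixed volume form times
\[
-p\bar pG_{\bar p}\,\mu^2+(1-p^2G_p-\bar p^2G_{\bar p})\,\mu\bar\mu-p\bar pG_p\,\bar\mu^2 .
\]
This quadratic form is indefinite, and its coefficients of $\mu^2$ and $\bar\mu^2$ are nonzero.

Replacing $\bar\eta$ by $-(p\eta+\ed y)/\bar p$ turns $\bar\Theta$ into a 2-form on $M$. With $\theta$ and $\ed\theta$, that form generates a hyperbolic Monge-Amp\`ere system. Adjoining $\bar\theta$ and $\gamma$, which are independent on $V=\spn(\partial_{\bar a},\partial_{\bar z})$, gives $\B$. The same holds for $\bar M$. So we have a Type $\mathscr A$ transformation, and $W=\spn(\partial_a,\partial_z,\partial_{\bar a},\partial_{\bar z})$ is integrable.

The line $W\cap H$ is spanned by the vector $w=w_1+w_2$, with $w_i\in H_i$, on which $(\ed p,\ed\bar p,\eta,\bar\eta)=(0,0,\bar p,-p)$. The Cauchy characteristics of $\ker\gamma$ form the plane $\Pi=\spn(\partial_p,\partial_{\bar p})\subset H$. Every nonzero $\Phi=\mu\Theta+\bar\mu\bar\Theta$ vanishes on $\Pi\times\Pi$, whereas
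\[
\Phi(w,\cdot)|_\Pi=-\mu\bar p\,\ed p+\bar\mu p\,\ed\bar p\ne0 .
\]
Choosing $\Phi$ with kernel $H_2$ shows that $w_1\notin\Pi$. Likewise $w_2\notin\Pi$. By Lemma \ref{recog}, the type is $\mathscr A_1$ and $C_2D_4\neq0$.

Here $\nu=\bar a^2G_p/(a^2G_{\bar p})$. The vectors in \eqref{kappa} depend only on the 1-jet of $G$. So second derivatives of $G$ enter $\kappa$ only through $\frac12e(\log|G_p/G_{\bar p}|)$. By \eqref{VV}, $e\notin W$, so $e$ has nonzero projection to $(y,p,\bar p)$-space. This term therefore depends nontrivially on the Hessian of $G$, and $K\ne0$ generically.

Since $V,\bar V,\gamma$ do not involve $G$, the field $v$ in $\Q$ preserves $V$, $\bar V$, $\ker\gamma$ and $\Pi$. Hence $v^y$ depends only on $y$, the components $v^a,v^z$ only on $(y,a,z)$, and $v^{\bar a},v^{\bar z}$ only on $(y,\bar a,\bar z)$. Now expand $\mathcal L_v\gamma=\mu\gamma$.
\begin{itemize}
\item The coefficients of $\ed a$ and $\ed\bar a$ give $\partial_av^z=\partial_{\bar a}v^{\bar z}=0$.
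\item The coefficient of $\ed y$ expresses $\mu$ in terms of $v^y,v^z,v^{\bar z}$.
\item The coefficients of $\ed z$ and $\ed\bar z$ then determine $v^a$ and $v^{\bar a}$.
\end{itemize}
Finally, the invariance of $\ker\theta$ and $\ker\bar\theta$ determines $v^p$, $v^{\bar p}$ and $\dot G$. Thus $\Q$ is generated by $v^y(y)$, $v^z(y,z)$ and $v^{\bar z}(y,\bar z)$. It has dimension at most 2, and Lemma \ref{lower} applies. \qed

\begin{thebibliography}{GQS70}

\bibitem[AF15]{AF15} I. M. Anderson and M. E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, Selecta Math. (N.S.) 21 (2015), 379--448.

\bibitem[Cle02]{C02} J. N. Clelland, \emph{Homogeneous B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, Asian J. Math. 6 (2002), 433--480.

\bibitem[CI09]{CI09} J. N. Clelland and T. A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. 13 (2009), 15--64.

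\bibitem[DR10]{DR10} B. Doubrov and O. Radko, \emph{Graded nilpotent Lie algebras of infinite type}, arXiv:1001.0379.

\bibitem[Gab81]{Ga81} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. 103 (1981), 445--468.

\bibitem[GQS70]{GQS70} V. Guillemin, D. Quillen and S. Sternberg, \emph{The integrability of characteristics}, Comm. Pure Appl. Math. 23 (1970), 39--77.

\bibitem[HTT08]{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Hu19]{Hu1} Y. Hu, \emph{Geometry of B\"acklund transformations I: Generality}, arXiv:1902.04658.

\bibitem[Hu20]{Hu2} Y. Hu, \emph{Rank 2 B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, arXiv:2010.02078.

\bibitem[Joh69]{Jo69} J. Johnson, \emph{K\"ahler differentials and differential algebra}, Ann. of Math. 89 (1969), 92--98.

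\bibitem[Kol73]{Ko73} E. R. Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[Kru18]{Kr18} B. Kruglikov, \emph{Poincar\'e function for moduli of differential-geometric structures}, arXiv:1802.01322.

\bibitem[KL16]{KL16} B. Kruglikov and V. Lychagin, \emph{Global Lie-Tresse theorem}, Selecta Math. (N.S.) 22 (2016), 1357--1411.

\end{thebibliography}

\end{document}
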